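\documentclass[preprint,12pt,authoryear,nopreprintline]{elsarticle}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\irm}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Gumbel limit for the maximum sample spectral coherence of high-dimensional Gaussian time series}
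\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loubaton, Rosuel and Vallet showed that the largest smoothed-periodogram coherence among $M$ independent complex Gaussian time series is asymptotically Gumbel when $M$ and the smoothing span both grow like $N^\rho$, where $N$ is the sample size and $0<\rho<1$. We give a short, self-contained proof. A sample coherence is the cosine of an angle between two almost isotropic Gaussian vectors, so its tail lies between two explicit beta tails. Adding the series one at a time then gives the limit law. No spectral factorization, concentration inequality or Poisson approximation theorem is needed. The argument also provides a rate of convergence and does not require $M$ to be comparable to the smoothing span.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{The addressed problem and the results}

Let $(y_{1,n})_{n\in\Zbb},\ldots,(y_{M,n})_{n\in\Zbb}$ be stationary complex Gaussian time series, observed at times $n\in[N]=\{1,\ldots,N\}$. Choose an even smoothing span $B$ and put $K=B+1$. The finite Fourier transforms, the smoothed cross-periodograms and the sample spectral coherences are
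\begin{align*}
\xi_m(\nu)&=\frac1{\sqrt N}\sum_{n=1}^N y_{m,n}e^{-2\irm\pi(n-1)\nu},\\
\hat s_{ij}(\nu)&=\frac1K\sum_{b=-B/2}^{B/2}\xi_i\Big(\nu+\frac bN\Big)\overline{\xi_j\Big(\nu+\frac bN\Big)},
\qquad
\hat c_{ij}(\nu)=\frac{\hat s_{ij}(\nu)}{\sqrt{\hat s_{ii}(\nu)\hat s_{jj}(\nu)}}.
\end{align*}
We maximize $|\hat c_{ij}(\nu)|$ over
\[
\Ical=\{(i,j,\nu):1\le i<j\le M,\ \nu\in\Gcal\},
\qquad
\Gcal=\Big\{\frac{kK}{N}:k=0,\ldots,\Big\lfloor\frac NK\Big\rfloor\Big\},
\]
and we use the centering
\[
\ell_N=\log\frac NK+\log\frac{M(M-1)}2 .
\]
Suppose that the series are independent, with uniformly short memory and spectral densities bounded away from zero. In the regime
\begin{equation}\label{eq:regime}
M\asymp N^\rho,\qquad B\asymp N^\rho,\qquad \frac MB\to c,\qquad \rho\in(0,1),\quad c\in(0,+\infty),
\end{equation}
\citet[Theorem 1]{LRV21} proved that, for every $t\in\Rbb$,
\begin{equation}\label{eq:gumbel}
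\Prob\Big(K\max_{(i,j,\nu)\in\Ical}|\hat c_{ij}(\nu)|^2\le t+\ell_N\Big)\xrightarrow[N\to\infty]{}e^{-e^{-t}}.
\end{equation}
This note gives an elementary proof of \eqref{eq:gumbel}. The assumptions on the series are unchanged, the asymptotic regime is wider than \eqref{eq:regime}, and the error is quantified.

\subsection{Motivation}

The limit \eqref{eq:gumbel} calibrates a test of the hypothesis $\Hcal_0$ that the $M$ series are independent. Its original proof treats the numerator and the denominator of $\hat c_{ij}(\nu)$ separately. The numerator is replaced by a sesquilinear form in the innovations of the series. Controlling this replacement takes the Wold representation, the periodogram estimates of \citet{Walker65} and a uniform Wiener--L\'evy theorem. The denominator is replaced by a deterministic quantity through a concentration bound. Moderate deviations for the resulting ratio are derived from the Hanson--Wright inequality and then inserted into the Chen--Stein bound of \citet{AGG89}.

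These steps can be avoided by keeping the ratio intact. Given the $i$th series, $|\hat c_{ij}(\nu)|^2$ is the fraction of the squared norm of a Gaussian vector that falls on a fixed line. This vector has a covariance matrix with condition number $1+\Ocal(K/N)$, so the fraction equals a beta variable up to a factor $1+\Ocal(K/N)$. The same comparison, with a plane in place of the line, controls the dependence between two frequencies. Independence across frequencies is therefore never needed, and we can work with the observed series throughout.

\subsection{On the literature}

The only earlier proof of \eqref{eq:gumbel} that we know of is the one in \citet{LRV21}, which builds on the study by \citet{Jiang04} of the largest entry of a sample correlation matrix. Maxima of lag-window estimates are treated by \citet{WZ18} in fixed dimension. For high-dimensional real-valued series, \citet{KP22} develop maximum-type tests for coherences and partial coherences, and \citet{CJMS22} give Gaussian and bootstrap approximations for maxima of cross-spectral estimates. Linear spectral statistics of the matrix $(\hat c_{ij}(\nu))_{i,j}$ are studied by \citet{LR21} and \citet{LRV25}.

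The closest work in method is \citet{CJ12}. For independent spherically distributed vectors, they combine the exact law of the sample correlations, their pairwise independence and the Chen--Stein method. Our Proposition~\ref{prop:local} is an approximate version of their first two ingredients, which allows for serial dependence and for many frequencies.

The individual tools are classical. The beta law of the sample coherence of white Gaussian data is due to Goodman (see \citealp{Goodman63}), and \citet{Nuttall81} observed that it does not depend on the law of the second channel. Bounding a ratio of Gaussian quadratic forms through eigenvalues is an idea familiar from \citet{DW50}. The covariance estimate \eqref{eq:dft} is standard \citep[Section 4.3]{Brillinger81}. The recursion of Section~\ref{sec:recursion} imitates the usual solution of the birthday problem; general Poisson limits for rare events indexed by pairs go back to \citet{SB78}. Our contribution is to combine these ideas into a direct proof of \eqref{eq:gumbel}. No result of the papers above is assumed.

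\section{Main results}

\subsection{Assumptions}

The first three assumptions are those of \citet{LRV21}.

\begin{assumption}[Time series]\label{as:gauss}
The series $(y_{m,n})_{n\in\Zbb}$, $m\ge1$, are independent of one another, and each is a centered stationary complex Gaussian process.
\end{assumption}

As in that paper, complex Gaussian means circularly symmetric: the real and imaginary parts of a finite linear combination of the $y_{m,n}$ are i.i.d.\ centered normal variables. Write $r_m(u)=\Ebb[y_{m,n+u}\overline{y_{m,n}}]$ for the covariances and $s_m(\nu)=\sum_{u\in\Zbb}r_m(u)e^{-2\irm\pi u\nu}$ for the spectral densities.

\begin{assumption}[Memory]\label{as:memory}
$R:=\sup_{m\ge1}\sum_{u\in\Zbb}(1+|u|)\,|r_m(u)|<+\infty$.
\end{assumption}

\begin{assumption}[Non-vanishing spectrum]\label{as:spectrum}
$s_{\min}:=\inf_{m\ge1}\min_{\nu\in[0,1]}s_m(\nu)>0$.
\end{assumption}

\begin{assumption}[Asymptotic regime]\label{as:regime}
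The integers $M=M(N)$ and $K=K(N)$ satisfy $M\to\infty$, $K\le N$ and
\[
\delta_N:=\frac{\ell_NK}{N}+\frac{\ell_N^2}{K}+\frac{\ell_N}{M}\xrightarrow[N\to\infty]{}0 .
\]
\end{assumption}

Assumption~\ref{as:regime} implies $\ell_N\to\infty$, $K\to\infty$ and $K/N=\Ocal(\delta_N)$. It is satisfied for large $N$ in the regime \eqref{eq:regime}, where $\ell_N=\Ocal(\log N)$. It also holds for $B\asymp N^\rho$ and $M\asymp N^a$, with any $\rho\in(0,1)$ and $a>0$.

\paragraph{Notations}
All estimates are for $N$ large enough. The constants in $\Ocal(\cdot)$ are deterministic and depend only on $t$, $R$ and $s_{\min}$. In particular, they are uniform over series indices and frequencies. The symbol $\|\cdot\|$ is the Euclidean norm for vectors and the spectral norm for matrices.

\subsection{Statement of the result}

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:gauss}--\ref{as:regime}, for every $t\in\Rbb$,
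\[
\Prob\Big(K\max_{(i,j,\nu)\in\Ical}|\hat c_{ij}(\nu)|^2\le t+\ell_N\Big)=e^{-e^{-t}}+\Ocal(\delta_N).
\]
In particular, \eqref{eq:gumbel} holds in the regime \eqref{eq:regime}, with an error
\[
\Ocal\big(N^{\rho-1}\log N+N^{-\rho}\log^2N\big).
\]
\end{theorem}

\section{Application to testing}

Let $\alpha\in(0,1)$ and $q_{1-\alpha}=-\log(-\log(1-\alpha))$. The test proposed by \citet{LRV21} rejects $\Hcal_0$ when
\[
K\max_{(i,j,\nu)\in\Ical}|\hat c_{ij}(\nu)|^2>q_{1-\alpha}+\ell_N .
\]
Taking $t=q_{1-\alpha}$ in Theorem~\ref{th:main} shows that its type I error is $\alpha+\Ocal(\delta_N)$. The test therefore keeps its asymptotic level even when the number of series is an arbitrarily large power of the sample size.

\section{Proof of Theorem \ref{th:main}}

\subsection{General approach}

Fix $t\in\Rbb$ and set
\[
\tau=t+\ell_N,\qquad x=\frac\tau K,\qquad p=e^{-\tau},\qquad L=\Big\lfloor\frac NK\Big\rfloor .
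\]
Then $\tau\sim\ell_N$, $x\to0$, and
\begin{equation}\label{eq:count}
\binom M2p=e^{-t}\frac KN,\qquad \binom M2Lp=e^{-t}+\Ocal\Big(\frac KN\Big).
\end{equation}
The smoothing window around the last grid point $LK/N$ overlaps, modulo~$1$, the window around $0$. We set this point aside and write $\Gcal_0=\Gcal\setminus\{LK/N\}$, so that $|\Gcal_0|=L$.

For $i\ne j$, define the exceedance event
\[
E_{ij}(\nu)=E_{ji}(\nu)=\big\{|\hat c_{ij}(\nu)|^2>x\big\}.
\]
Let $\Ycal_j$ be the $\sigma$-field generated by all the series \emph{except} the $j$th. The first proposition estimates the probabilities of one and of two exceedances.

\begin{proposition}\label{prop:local}
For $i\ne j$ and $\nu\in\Gcal$, almost surely,
\begin{equation}\label{eq:one}
\Prob\big(E_{ij}(\nu)\mid\Ycal_j\big)=p\,\big(1+\Ocal(\delta_N)\big).
\end{equation}
For $i,i'\ne j$ and $\nu,\nu'\in\Gcal_0$ with $(i,\nu)\ne(i',\nu')$,
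\begin{equation}\label{eq:two}
\Prob\big(E_{ij}(\nu)\cap E_{i'j}(\nu')\big)=\Ocal(\ell_N\,p^2).
\end{equation}
\end{proposition}

The second turns these estimates into the limit law. Let $A_j$ be the event that no $E_{ik}(\nu)$ with $i<k\le j$ and $\nu\in\Gcal_0$ occurs.

\begin{proposition}\label{prop:global}
$\Prob(A_M)=e^{-e^{-t}}+\Ocal(\delta_N)$.
\end{proposition}

Theorem~\ref{th:main} follows at once. Indeed, the event in the theorem differs from $A_M$ only if one of the $\binom M2$ events $E_{ij}(LK/N)$ occurs. By \eqref{eq:one} and \eqref{eq:count}, this has probability $\Ocal(K/N)=\Ocal(\delta_N)$.

\subsection{Proof of Proposition \ref{prop:local}}

Consider the Gaussian vectors
\[
\z_m(\nu)=\frac1{\sqrt{s_m(\nu)}}\Big(\xi_m\Big(\nu+\frac bN\Big)\Big)_{b=-B/2,\ldots,B/2}\in\Cbb^K .
\]
We use two lemmas, proved in \ref{app:cov} and \ref{app:beta}. The first says that these vectors are almost isotropic, alone or in pairs.

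\begin{lemma}\label{lem:cov}
Let $\z$ be either $\z_m(\nu)$ with $\nu\in\Gcal$, or the vector of $\Cbb^{2K}$ obtained by stacking $\z_m(\nu)$ and $\z_m(\nu')$ with distinct $\nu,\nu'\in\Gcal_0$. Then
\[
\big\|\Ebb[\z\z^*]-\I\big\|\le\epsilon_N:=\frac{6R}{s_{\min}}\,\frac KN .
\]
\end{lemma}

The second compares such a vector with an isotropic one. Let $F_{d,n}(v)$ be the probability that a $\mathrm{Beta}(d,n-d)$ variable exceeds $v$. Integrating the beta density gives, for $v\in[0,1]$,
\[
F_{1,n}(v)=(1-v)^{n-1},\qquad F_{2,n}(v)=\big(1+(n-2)v\big)(1-v)^{n-2}.
\]

\begin{lemma}\label{lem:beta}
Let $\z\sim\Ncal_{\Cbb^n}(\mathbf 0,\Gam)$ with $\|\Gam-\I\|\le\epsilon<1$, and put $\kappa=\frac{1+\epsilon}{1-\epsilon}$. For every deterministic orthogonal projector $\Pb$ of rank $d$, $1\le d<n$, and every $v>0$,
\[
F_{d,n}(\kappa v)\le\Prob\big(\|\Pb\z\|^2>v\|\z\|^2\big)\le F_{d,n}(v/\kappa).
\]
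\end{lemma}

We apply Lemma~\ref{lem:beta} with $\epsilon=\epsilon_N$, so that $\kappa=1+\Ocal(K/N)$. For $\theta\in\{\kappa,1/\kappa\}$,
\[
(K-1)\log(1-\theta x)=-\theta\tau+\Ocal(\tau^2/K)=-\tau+\Ocal(\delta_N),
\]
and hence
\begin{equation}\label{eq:power}
(1-\theta x)^{K-1}=p\,\big(1+\Ocal(\delta_N)\big).
\end{equation}

\emph{Proof of \eqref{eq:one}.} By Lemma~\ref{lem:cov}, $\z_i(\nu)\ne\mathbf 0$ almost surely. Let $\Pb_i(\nu)$ be the orthogonal projector onto the line it spans. The normalizing factors cancel in the coherence, so
\[
|\hat c_{ij}(\nu)|^2=\frac{|\z_i(\nu)^*\z_j(\nu)|^2}{\|\z_i(\nu)\|^2\,\|\z_j(\nu)\|^2}=\frac{\|\Pb_i(\nu)\z_j(\nu)\|^2}{\|\z_j(\nu)\|^2}.
\]
The projector is $\Ycal_j$-measurable, while the $j$th series is independent of $\Ycal_j$. Lemma~\ref{lem:beta}, with $d=1$ and $n=K$, gives
\[
(1-\kappa x)^{K-1}\le\Prob\big(E_{ij}(\nu)\mid\Ycal_j\big)\le(1-x/\kappa)^{K-1},
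\]
and \eqref{eq:one} follows from \eqref{eq:power}.

\emph{Proof of \eqref{eq:two}.} If $i\ne i'$, then $E_{i'j}(\nu')\in\Ycal_i$. Using \eqref{eq:one} twice, the first time with the roles of $i$ and $j$ exchanged,
\[
\Prob\big(E_{ij}(\nu)\cap E_{i'j}(\nu')\big)=\Ebb\Big[\mathbf 1_{E_{i'j}(\nu')}\,\Prob\big(E_{ij}(\nu)\mid\Ycal_i\big)\Big]=\Ocal(p^2).
\]
If $i=i'$, then $\nu\ne\nu'$. Put
\[
\z=\begin{pmatrix}\z_j(\nu)\\ \z_j(\nu')\end{pmatrix},\qquad
\Pb=\begin{pmatrix}\Pb_i(\nu)&\mathbf 0\\ \mathbf 0&\Pb_i(\nu')\end{pmatrix}.
\]
On $E_{ij}(\nu)\cap E_{ij}(\nu')$, adding the inequalities that define the two events gives $\|\Pb\z\|^2>x\|\z\|^2$. Condition on $\Ycal_j$ and apply Lemma~\ref{lem:beta} with $d=2$ and $n=2K$. Together with \eqref{eq:power}, this yields
\[
\Prob\big(E_{ij}(\nu)\cap E_{ij}(\nu')\big)\le F_{2,2K}(x/\kappa)\le(1+2\tau)(1-x/\kappa)^{2(K-1)}=\Ocal(\ell_N\,p^2),
\]
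which is \eqref{eq:two}. \qed

\subsection{Proof of Proposition \ref{prop:global}}\label{sec:recursion}

Let $a_j=\Prob(A_j)$, so that $a_1=1$, and let $\lambda_j=(j-1)Lp$. By \eqref{eq:count}, $\lambda_j=\Ocal(1/M)$ for $j\le M$. For $2\le j\le M$,
\[
A_{j-1}\setminus A_j=\bigcup_{i<j,\ \nu\in\Gcal_0}\big(A_{j-1}\cap E_{ij}(\nu)\big).
\]
Since $A_{j-1}\in\Ycal_j$, \eqref{eq:one} shows that each of these $(j-1)L$ events has probability $a_{j-1}\,p\,(1+\Ocal(\delta_N))$. By \eqref{eq:two}, any two of them intersect with probability $\Ocal(\ell_Np^2)$. The Bonferroni inequalities
\[
0\le\sum_k\Prob(D_k)-\Prob\Big(\bigcup_kD_k\Big)\le\sum_{k<k'}\Prob(D_k\cap D_{k'})
\]
therefore give
\[
a_{j-1}-a_j=\lambda_ja_{j-1}\big(1+\Ocal(\delta_N)\big)+\Ocal(\ell_N\lambda_j^2).
\]
As $1-\lambda_j=e^{-\lambda_j}+\Ocal(M^{-2})$ and $\ell_N/M\le\delta_N$, this implies
\[
a_j=e^{-\lambda_j}a_{j-1}+\Ocal(\delta_N/M).
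\]
We iterate from $j=2$ to $j=M$. Each factor $e^{-\lambda_j}$ is at most $1$, so the errors add up to $\Ocal(\delta_N)$. Since $\sum_{j=2}^M\lambda_j=\binom M2Lp$, we conclude from \eqref{eq:count} that
\[
a_M=\exp\Big(-\binom M2Lp\Big)+\Ocal(\delta_N)=e^{-e^{-t}}+\Ocal(\delta_N),
\]
as claimed. \qed

\appendix

\section{Proof of Lemma \ref{lem:cov}}\label{app:cov}

For integer multiples $\mu,\mu'$ of $1/N$,
\[
\Ebb\big[\xi_m(\mu)\overline{\xi_m(\mu')}\big]=\sum_{u\in\Zbb}r_m(u)e^{-2\irm\pi u\mu}\;\frac1N\sum_{\substack{n\in[N]\\ n+u\in[N]}}e^{-2\irm\pi(n-1)(\mu-\mu')}.
\]
Without the constraint $n+u\in[N]$, the inner sum would equal $N\mathbf 1_{\mu-\mu'\in\Zbb}$. The constraint removes at most $|u|$ terms, each of modulus one. Hence
\begin{equation}\label{eq:dft}
\Big|\Ebb\big[\xi_m(\mu)\overline{\xi_m(\mu')}\big]-s_m(\mu)\mathbf 1_{\mu-\mu'\in\Zbb}\Big|\le\frac RN .
\end{equation}
The frequencies appearing in $\z$ are distinct modulo $1$. For one window this holds because $K\le N$. For two, it holds because the windows around the points of $\Gcal_0$ partition a set of $LK\le N$ consecutive multiples of $1/N$. Moreover $|s_m'|\le2\pi R$, so $|s_m(\nu+b/N)-s_m(\nu)|\le\pi RK/N$ for $|b|\le B/2$.

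Thus, in each row of the Hermitian matrix $\Ebb[\z\z^*]-\I$, the moduli of the entries sum to at most
\[
\frac1{s_{\min}}\Big(2K\,\frac RN+\frac{\pi RK}N\Big)\le\epsilon_N .
\]
The largest such row sum bounds every eigenvalue in modulus, and hence the spectral norm. \qed

\section{Proof of Lemma \ref{lem:beta}}\label{app:beta}

Write $\z=\Gam^{1/2}\w$ with $\w\sim\Ncal_{\Cbb^n}(\mathbf 0,\I)$, and $\Pb=\U\U^*$ with $\U^*\U=\I_d$. Then $\|\Pb\z\|^2=\w^*\Hb\w$, where $\Hb=\Gam^{1/2}\U\U^*\Gam^{1/2}$. The nonzero eigenvalues $h_1,\ldots,h_d$ of $\Hb$ are the eigenvalues of $\U^*\Gam\U$, so they lie in $[1-\epsilon,1+\epsilon]$. Let $w_1,\ldots,w_n$ be the coordinates of $\w$ in a corresponding orthonormal eigenbasis of $\Hb$. Then
\[
\|\Pb\z\|^2=\sum_{k=1}^dh_k|w_k|^2,\qquad (1-\epsilon)\|\w\|^2\le\|\z\|^2\le(1+\epsilon)\|\w\|^2,
\]
and consequently
\[
\frac\beta\kappa\le\frac{\|\Pb\z\|^2}{\|\z\|^2}\le\kappa\beta,
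\qquad\text{where}\quad
\beta=\frac{|w_1|^2+\cdots+|w_d|^2}{|w_1|^2+\cdots+|w_n|^2}.
\]
By unitary invariance, the $|w_k|^2$ are independent standard exponential variables. So $\beta$ has the $\mathrm{Beta}(d,n-d)$ law, and both bounds follow. \qed

\end{document}
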